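\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\re}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sect}[1]{\bigskip\medskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\centerline{\Large\bf An elementary proof of the dimension formula}
\vskip .1in
\centerline{\Large\bf for smooth images of products of regular Cantor sets}
\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} We give a short proof of Moreira's formula for the Hausdorff dimension of a $C^1$ image of the product of two regular Cantor sets, one of which is non essentially affine. A counting argument on a tree takes the place of the scale recurrence lemma, and no ergodic theory is used.

\sect{I. Introduction:}

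A regular Cantor set of class $C^2$ is {\it essentially affine} if, after some $C^2$ change of coordinates, the second derivative of its defining map vanishes at every point of the set. Otherwise it is {\it non essentially affine}. We write $HD$ for Hausdorff dimension. This note gives a new proof of the main theorem of [Mo].

\head{Theorem 1} (Moreira): {\it Let $K$ be a non essentially affine regular Cantor set of class $C^2$, let $K'$ be any regular Cantor set, and put $d=HD(K)$, $d'=HD(K')$. Let $f$ be a real $C^1$ function on a neighbourhood of $K\times K'$ whose two partial derivatives are both nonzero at some point of $K\times K'$. Then}
$$HD(f(K\times K'))=\min\{1,d+d'\}.$$

In particular $HD(K+sK')=\min\{1,d+d'\}$ for all $s\ne0$.

\head{Remark}: The dynamics of $K'$ plays no part in our proof, and $K'$ may be any compact Ahlfors regular subset of $\re$ (see 1.2). Second factors of this kind also appear in [ARW], on absolute continuity of convolutions.

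\medskip
The formula originates in [Mor98]. Shmerkin [Shm] wrote out a proof for sums of $C^2$ Cantor sets under an irrationality hypothesis, and Moreira [Mo] proved the statement above. Both proofs rest on the scale recurrence lemma of Moreira and Yoccoz [MY], [MY2]. Peres and Shmerkin [PS] treated self-similar sets, using equidistribution of an irrational rotation. Hochman and Shmerkin [HS] found another route, through local entropy averages and ergodic CP-chains. It gives the formula for sums under a density hypothesis on the eigenvalues, applies to Gibbs measures, and yields semicontinuity results for $C^1$ images. The separation condition for sums was later removed in [BKPW], by means of the scenery flow.

These proofs have to keep track of the relative scale of the two factors at every step of a magnification. We avoid this as follows. A single average over slopes gives a slope which is good for $n$ consecutive steps, and {\it the error allowed in this slope does not depend on $n$} (section 3). Nonlinearity lets us realize any prescribed slope, within that error, at the price of shrinking by a fixed factor (sections 2 and 4). We pay this price only once every $n$ steps, so it disappears as $n\to\infty$. There is no need for a recurrent set of scales, an ergodic theorem, the space of limit geometries, or a reduction to $d+d'<1$. The only results we quote are bounded distortion, Ahlfors regularity and the mass distribution principle.

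Several ingredients have earlier sources. The count at one scale in section 3 is the usual discrete form of Marstrand's theorem, as in [PS], [LM], [Mo]. Proposition 1 as a whole is a counting version of an entropy argument by which Orponen [O], building on [HS], estimated box and packing dimensions of images of Ahlfors regular sets; we use a Kraft inequality instead of entropy. The device of linearizing one branch and inserting long powers of it comes from [Shm] and [Mo]. Our contribution is the scheme described above, which passes directly from such a finite count to Hausdorff dimension.

The argument also covers Cantor sets $K$ which are not $C^2$, under a hypothesis on the eigenvalues alone. This gives Corollary 2 of [Mo] without the property $(H\alpha)$ assumed there; see section 5.

\sect{1 - Basic definitions.}

\noindent{\bf 1.1 - Regular Cantor sets.}

Let ${\bf A}$ be a finite alphabet, and let ${\cal B}\subset{\bf A}^2$ be the set of transitions of a mixing subshift with more than one point. We are given disjoint compact intervals $I(a)$, $a\in{\bf A}$, and disjoint compact intervals $I(a,b)\subset I(a)$, $(a,b)\in{\cal B}$. A map $g$ sends each $I(a,b)$ diffeomorphically onto $I(b)$, with $|g'|>1$. It is of class $C^{1+\alpha}$ for some $0<\alpha\le1$, where $\alpha=1$ is understood to mean $C^2$. The {\it regular Cantor set} $K$ consists of the points at which all iterates of $g$ are defined. It is compact and has no isolated points.

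An admissible word $w=(a_0,\dots,a_n)$, $n\ge1$, is said to go {\it from $a_0$ to $a_n$}. It determines an inverse branch $\phi_w\colon I(a_n)\to I(a_0)$ of $g^n$. The {\it bounded distortion} property [PT, Chapter 4] gives $C_0>0$ and $\beta<1$ such that, for all $w$, $x$, $x'$,
$$|\phi_w'|\le C_0\beta^n,\qquad \big|\log|\phi_w'(x)|-\log|\phi_w'(x')|\big|\le C_0|x-x'|^\alpha.\leqno(1)$$
We allow $C^{1+\alpha}$ changes of coordinates on the intervals $I(a)$. They preserve (1), with a new $C_0$, and (1) is the only form of expansion we use.

\head{1.2 - Ahlfors regular sets.}

We use the maximum norm, and $B(z,r)$ is the closed ball. A nonempty closed set $\Lambda\subset\re^k$ is {\it $(C,D)$-regular} if it carries a measure $\mu$ such that, for all $z\in\Lambda$,
$$\mu(B(z,r))\le Cr^D\quad(r>0),\qquad \mu(B(z,r))\ge C^{-1}r^D\quad(0<r\le1).$$
Such a set is called {\it Ahlfors regular}, and it has Hausdorff dimension $D$. The product of a $(C,D)$-regular set and a $(C',D')$-regular set is $(CC',D+D')$-regular. If $\Lambda$ is $(C,D)$-regular, so is $t^{-1}(\Lambda-z)$ for $0<t\le1$, with the same constants.

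Every regular Cantor set is Ahlfors regular, of positive dimension ([PT, Chapter 4]; see also [LM, section 2]). The same therefore holds for its relatively open and closed pieces $K\cap I(a)$, in any of our coordinates.

\head{1.3 - A linear branch.}

Fix a letter $a$ and put $I=I(a)$, $X=K\cap I$. Let $S$ be the semigroup of the maps $\phi_w$ with $w$ going from $a$ to $a$. Its elements send $I$ into $I$ and $X$ into $X$.

Choose an increasing $\varphi\in S$, for instance a square. Let $p\in X$ be its fixed point, and let $\la=\varphi'(p)\in(0,1)$. We recall the classical linearization of Koenigs and Sternberg. The maps $h_n=\la^{-n}(\varphi^n-p)$ vanish at $p$, and
$$\log h_n'=\sum_{j<n}\big(\log\varphi'\circ\varphi^j-\log\la\big).$$
By (1), the $j$-th term has $C^\alpha$ norm $O(\beta^{j\alpha})$; this is the $C^1$ norm when $\alpha=1$. So $h_n$ converges to a $C^{1+\alpha}$ diffeomorphism $h$, and $h\circ\varphi=\la h$. Taking a small multiple of $h$ as the coordinate on $I$, we assume from now on that
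$$0\in X\subset I\subset[-1,1],\qquad\hbox{and the map $x\mapsto\la x$ belongs to $S$.}$$

\sect{2 - Almost affine copies of every size.}

The next property is what we need from nonlinearity. It will be verified in section 5.

\head{Property $(P)$}: The numbers $\log|\phi'(0)|$, $\phi\in S$, are dense modulo $\log\la$.

\head{Lemma 1:} {\it Assume $(P)$ and let $0<\eta<1$. There is $c_1\in(0,1]$ such that, whenever $x\in X$, $0<\delta\le1$ and $0<t\le c_1\delta$, some $\psi\in S$ satisfies}
$$\psi(I)\subset B(x,\delta),\qquad (1-\eta)t\le|\psi'|\le(1+\eta)t\ \hbox{ on } I.$$

\noindent{\bf Proof:} Take the shortest initial word $w$ of the itinerary of $x$ for which the image of $\phi_w$ has length at most $\delta$. Prolong it by a bounded number of letters so that it ends with $a$. By minimality and (1), we get $\phi\in S$ with
$$\phi(I)\subset B(x,\delta),\qquad|\phi'(0)|\ge c_0\delta,$$
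where $c_0>0$ depends only on $g$.

Let $\ve=\frac13\log(1+\eta)$, and fix $m\ge1$ with $C_0\la^{m\alpha}\le\ve$. By $(P)$, fix a finite set $S_0\subset S$ such that the numbers $\log|\theta'(0)|$, $\theta\in S_0$, are $\ve$-dense modulo $\log\la$. Choose $\theta\in S_0$ and $k\in\Z$ with
$$\big|\log|\la^k\phi'(0)\theta'(0)|-\log t\big|\le\ve.$$
Then $\la^k\le e^\ve c_1/(c_0\min_{S_0}|\theta'(0)|)$, so $k\ge2m$ if $c_1$ is small enough. The map
$$\psi(\xi)=\phi\big(\la^{k-m}\theta(\la^m\xi)\big)$$
belongs to $S$, and $\psi(I)\subset\phi(I)$. Its derivative at any point has the form $\la^k\phi'(\xi_1)\theta'(\xi_2)$ with $|\xi_1|,|\xi_2|\le\la^m$. By (1), $\big|\log|\psi'|-\log t\big|\le3\ve$ on $I$. \qed

\sect{3 - Dimension estimates - a Marstrand count which survives perturbation.}

Put $\pi_s(x,y)=sx+y$. The essential feature of the next statement is that $M$ does not depend on $n$.

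\head{Proposition 1:} {\it Let $C\ge1$, $0<D\le2$ and $0<\gamma<\min\{1,D\}$. There is an integer $M\ge2$ with the following property. Let $\Lambda\subset\re^2$ be a $(C,D)$-regular set containing $0$, let $E=\Lambda\cap[-1,1]^2$, and let $n\ge1$. Then there is $s\in[1,2]$ such that, for every $F\colon E\to\re$ for which $F-\pi_s$ or $F-\pi_{-s}$ is $\frac1M$-Lipschitz, the set $F(E)$ contains at least $M^{n\gamma}$ points at mutual distances at least $M^{-n}$.}

\head{Proof:} A {\it square of level} $k$, for $0\le k\le n$, is a set $Q=M^{-k}\big([i,i+1)\times[j,j+1)\big)$, $i,j\in\Z$, which meets $E$. Choose a point $z_Q\in Q\cap E$ in each. Under inclusion the squares form a forest with at most $9$ roots, whose {\it leaves} are the squares of level $n$. Squares with the same parent are {\it siblings}, and we count a square among its own siblings. Siblings of level $k$ satisfy $Q'=Q+M^{-k}v$ with $v\in\Z^2$, $\|v\|<M$. Regularity gives two bounds.

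\smallskip
(a) There are at least $C^{-2}M^{nD}$ leaves. Indeed, they cover $E$, each has measure at most $CM^{-nD}$, and $\mu(E)\ge C^{-1}$.

(b) For $R\ge1$, a square $Q$ has at most $9C^2(3R)^D$ siblings $Q'$ with $\|v\|\le R$. Indeed, the balls $B(z_{Q'},M^{-k})$ have measure at least $C^{-1}M^{-kD}$, lie in $B(z_Q,3RM^{-k})$, and cover no point more than $9$ times.

\medskip
\noindent{\it Choice of $M$.} Call two siblings {\it $s$-aligned} if their vector $v=(i,j)$ satisfies $\big|s|i|-|j|\big|\le5$. Let $m_s(Q)\ge1$ be the number of siblings $s$-aligned with $Q$. For given $v\ne0$, let $\ell$ be the length of the set of $s\in[1,2]$ satisfying this inequality. We have $\ell\le1$ and $\ell|i|\le10$, and if $\ell>0$ then $\|v\|\le2|i|+5$. Hence $\ell\le25/\|v\|$. Grouping the siblings according to $2^l\le\|v\|<2^{l+1}$ and using (b), we get
$$\int_1^2m_s(Q)\,ds\le1+O\Big(\sum_{0\le l\le\log_2M}2^{l(D-1)}\Big)=O\big(M^{D-\min\{1,D\}}\log M\big),$$
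with constants depending only on $C$. So we can fix $M=M(C,D,\gamma)$ such that
$$\int_1^2m_s(Q)\,ds\le\frac{M^{D-\gamma}}{18C^2}\quad\hbox{for every $Q$ of level $k\ge1$}.\leqno(2)$$

\noindent{\it Choice of $s$.} For a leaf $L$, let $L_k$ be the square of level $k$ containing it. Give $L$ the weight
$$W_s(L)=\prod_{k=1}^n\frac1{m_s(L_k)}.$$
The function $(x_1\cdots x_n)^{-1}=\exp(-\sum\log x_k)$ is convex on $(0,\infty)^n$. By Jensen's inequality, (2) and (a),
$$\int_1^2\sum_LW_s(L)\,ds\ge C^{-2}M^{nD}\Big(\frac{18C^2}{M^{D-\gamma}}\Big)^n\ge18M^{n\gamma}.$$
Fix $s\in[1,2]$ for which the total weight of the leaves is at least $18M^{n\gamma}$.

\medskip
\noindent{\it The weight of a fibre.} Let $F$ be as in the statement, and let $J$ be an interval of length $M^{-n}$. Let $\cal T$ consist of the leaves $L$ with $F(z_L)\in J$, together with their ancestors. We claim that these leaves have total weight at most $9$.

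Two siblings $Q,Q'\in\cal T$ of level $k$ contain points $z,z'\in E$ with $|F(z')-F(z)|\le M^{-k}$. Since $\|z'-z\|\le M^{1-k}$, the hypothesis on $F$ gives $|\pi_{\pm s}(z'-z)|\le2M^{-k}$ for the appropriate sign. Since $\|M^k(z'-z)-v\|\le1$, it follows that $|\pi_{\pm s}(v)|\le2+s+1\le5$. So $Q$ and $Q'$ are $s$-aligned. Thus each $Q\in\cal T$ of positive level has at most $m_s(Q)$ siblings in $\cal T$.

Now put a unit mass on each root in $\cal T$, and let every square of $\cal T$ divide its mass equally among its children in $\cal T$. Each leaf $L\in\cal T$ receives at least $W_s(L)$, which proves the claim.

Consequently $F(E)$ meets at least $2M^{n\gamma}$ of the intervals $M^{-n}[j,j+1)$, $j\in\Z$. At least half of these have $j$ of the same parity, and we take one point of $F(E)$ in each of those. \qed

\sect{4 - Dimension estimates - separated values in every ball.}

Assume $(P)$. Let $Y\subset\re$ be a compact Ahlfors regular set of dimension $d'$, and put $Z=X\times Y$. Let $f$ be a $C^1$ function on a neighbourhood of $Z$ in $I\times\re$, with both partial derivatives nonzero at $z_0\in Z$. After multiplying $f$ and the second coordinate by nonzero constants, we may suppose that $\nabla f(z_0)=(1,1)$.

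By 1.2, the sets $X\times t^{-1}(Y-y)$, with $y\in Y$ and $0<t\le1$, are all $(C,d+d')$-regular for a single $C$. Fix $0<\gamma<\min\{1,d+d'\}$, take $M$ from Proposition 1, and put $\eta=1/(7M)$. Choose $\delta_0\le1$ so that $f$ is defined, and both its partial derivatives are within $\eta$ of $1$, on the rectangle $U=B(z_0,\delta_0)\cap(I\times\re)$. Let $c=c_1/4$, where $c_1$ is given by Lemma 1 for this $\eta$. None of these constants depends on the integer $n$ below.

\head{Proposition 2:} {\it Let $n\ge1$, $z\in Z$ and $\delta>0$, with $B(z,\delta)\subset B(z_0,\delta_0)$. Then $f(Z\cap B(z,\delta/2))$ contains at least $M^{n\gamma}$ points at mutual distances at least $c\delta M^{-n}$.}

\head{Proof:} Write $z=(x,y)$ and $t=c\delta$. Apply Proposition 1 to $\Lambda=X\times t^{-1}(Y-y)$, obtaining $s\in[1,2]$. Since $st\le c_1\delta/2$, Lemma 1 gives $\psi\in S$ with $\psi(I)\subset B(x,\delta/2)$ and $\big||\psi'|-st\big|\le\eta st$ on $I$. The map $(\xi,\zeta)\mapsto(\psi(\xi),y+t\zeta)$ sends $I\times[-1,1]$ into $U$, and it sends $E=\Lambda\cap[-1,1]^2$ into $Z\cap B(z,\delta/2)$. Put
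$$F(\xi,\zeta)=t^{-1}f(\psi(\xi),y+t\zeta).$$
If $\pm$ is the sign of $\psi'$, then on $I\times[-1,1]$ we have
$$|\partial_\xi F\mp s|\le s(2\eta+\eta^2)\le6\eta,\qquad|\partial_\zeta F-1|\le\eta.$$
So $F-\pi_{\pm s}$ is $\frac1M$-Lipschitz. The conclusion follows from Proposition 1, because $tF(E)\subset f(Z\cap B(z,\delta/2))$. \qed

\sect{5 - The main results.}

\noindent{\bf Proposition 3:} {\it Under the assumptions of section 4, $HD(f(Z))\ge\min\{1,d+d'\}$.}

\head{Proof:} Fix $n\ge1$, and put $N=\lceil M^{n\gamma}\rceil$ and $\rho=cM^{-n}/10$. Given a ball $B(z,\delta)$ as in Proposition 2, choose $z_1,\dots,z_N\in Z\cap B(z,\delta/2)$ whose images are at mutual distances at least $10\rho\delta$. The balls $B(z_i,\rho\delta)$ lie in $B(z,\delta)$. Since $f$ is $3$-Lipschitz on $U$, the sets $f(Z\cap B(z_i,\rho\delta))$ are at mutual distances at least $\rho\delta$.

Start from $B(z_0,\delta_0)$ and iterate. At stage $k$ we have $N^k$ balls $B$ of radius $\rho^k\delta_0$, and the compact sets $f(Z\cap B)$ are at mutual distances at least $\rho^k\delta_0$. Giving mass $N^{-k}$ to each of these sets defines a probability measure $\nu$ on $f(Z)$. Let $\tau=\log N/\log(1/\rho)$. An interval $J$ with $\rho^{k+1}\delta_0\le|J|<\rho^k\delta_0$ meets at most one set of stage $k$, so
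$$\nu(J)\le N^{-k}\le N(|J|/\delta_0)^\tau.$$
The mass distribution principle [F, section 4.1] says that a set carrying a probability measure with $\nu(J)=O(|J|^\tau)$ for all short intervals $J$ has dimension at least $\tau$. Therefore
$$HD(f(Z))\ge\tau\ge\frac{n\gamma\log M}{n\log M+\log(10/c)}.$$
Let $n\to\infty$, and then let $\gamma\to\min\{1,d+d'\}$. \qed

\medskip
It remains to see what happens when $(P)$ fails.

\head{Lemma 2:} {\it If $(P)$ fails, there are a cyclic subgroup $\Gamma$ of $(0,\infty)$ and $C^{1+\alpha}$ coordinates on the intervals $I(b)$, $b\in{\bf A}$, in which $|g'(x)|\in\Gamma$ for all $x\in K$.}

\head{Proof:} Let $G$ be the closure of $\{\log|\phi'(0)|:\phi\in S\}$ in the circle $\re/(\log\la)\Z$. For $\phi,\theta\in S$, the map $\xi\mapsto\phi(\la^n\theta(\xi))$ belongs to $S$, and its derivative at $0$ is $\la^n\phi'(\la^n\theta(0))\theta'(0)$. Letting $n\to\infty$, we see that $\log|\phi'(0)|+\log|\theta'(0)|\in G$. So $G$ is a nonempty closed subsemigroup of the circle, hence a closed subgroup. As $(P)$ fails, $G$ has finite order $q$. Thus
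$$|\phi'(0)|\in\Gamma:=\{\la^{k/q}:k\in\Z\}\quad\hbox{for all }\phi\in S.$$

For each letter $b$ choose a word from $a$ to $b$, and use its inverse branch $\chi_b\colon I(b)\to I$ as the coordinate on $I(b)$. In these coordinates the inverse branches of $g$ are the maps
$$\sigma=\chi_b\circ\phi_{(b,b')}\circ\chi_{b'}^{-1},\qquad(b,b')\in{\cal B}.$$
If $w$ goes from $b'$ to $a$, then $\psi=\chi_{b'}\circ\phi_w$ and $\sigma\circ\psi$ both belong to $S$. By the chain rule, $|\sigma'(\psi(0))|\in\Gamma$. Every word can be prolonged so as to end with $a$, so the points $\psi(0)$ are dense in $\chi_{b'}(K\cap I(b'))$. By continuity, $|\sigma'|\in\Gamma$ on all of this set, which proves the lemma. \qed

\head{Corollary:} {\it Let $K$ be a regular Cantor set and let $K'\subset\re$ be a compact Ahlfors regular set, of dimensions $d$ and $d'$. Suppose that there are no $C^{1+\alpha}$ coordinates in which the values of $|g'|$ on $K$ lie in a cyclic subgroup of $(0,\infty)$. Then $HD(f(K\times K'))=\min\{1,d+d'\}$ for every $f$ as in Theorem 1.}

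\head{Proof:} The upper bound holds because $f$ is locally Lipschitz and $K\times K'$ is Ahlfors regular of dimension $d+d'$. For the lower bound, let $(x_0,y_0)\in K\times K'$ be a point where both partial derivatives are nonzero. In 1.3, choose the letter $a$ with $x_0\in I(a)$. In the new coordinate $f$ is still $C^1$, with nonzero partial derivatives at this point. Property $(P)$ holds by Lemma 2, and Proposition 3 applies with $Y=K'$. \qed

\head{Remark} - Eigenvalues of periodic orbits do not depend on coordinates. So the Corollary applies whenever their absolute values lie in no cyclic subgroup of $(0,\infty)$. This is the case if the ratios of their logarithms include an irrational number. It is also the case if, for a fixed orbit in the denominator, they include rationals with unbounded denominators. These are the two alternatives in Corollary 2 of [Mo].

\head{Proof of Theorem 1:} The set $K'$ is Ahlfors regular by 1.2, and for $K$ we take $\alpha=1$. Suppose that, in some $C^2$ coordinates, the values of $|g'|$ on $K$ lie in a cyclic subgroup of $(0,\infty)$. Such a subgroup is discrete, so the continuous function $g'|_K$ is locally constant. Since $K$ has no isolated points, $g''=0$ on $K$, and $K$ is essentially affine. This is excluded by hypothesis, so the Corollary applies. \qed

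\begin{thebibliography}{BKPW}

\bibitem[ARW]{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang, {\it Absolutely continuous convolutions and projections of fractal measures}, arXiv:2609.36035.

\bibitem[BKPW]{BKPW} B. B\'ar\'any, A. K\"aenm\"aki, A. Py\"or\"al\"a and M. Wu, {\it Scaling limits of self-conformal measures}, arXiv:2308.11399.

\bibitem[F]{F} K. Falconer, {\it Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

\bibitem[HS]{HS} M. Hochman and P. Shmerkin, {\it Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.

\bibitem[LM]{LM} Y. Lima and C. G. Moreira, {\it A combinatorial proof of Marstrand's theorem for products of regular Cantor sets}, arXiv:0911.1191.

\bibitem[Mo]{Mo} C. G. Moreira, {\it Geometric properties of images of cartesian products of regular Cantor sets by differentiable real maps}, Math. Z. 303 (2023), article 3; arXiv:1611.00933.

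\bibitem[Mor98]{Mor98} C. G. Moreira, {\it Sums of regular Cantor sets, dynamics and applications to number theory}, Period. Math. Hungar. 37 (1998), 55--63.

\bibitem[MY]{MY} C. G. Moreira and J.-C. Yoccoz, {\it Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. 154 (2001), 45--96.

\bibitem[MY2]{MY2} C. G. Moreira and J.-C. Yoccoz, {\it Tangences homoclines stables pour des ensembles hyperboliques de grande dimension fractale}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 1--68.

\bibitem[O]{O} T. Orponen, {\it On the distance sets of AD-regular sets}, arXiv:1509.06675.

\bibitem[PS]{PS} Y. Peres and P. Shmerkin, {\it Resonance between Cantor sets}, Ergodic Theory Dynam. Systems 29 (2009), 201--221.

\bibitem[PT]{PT} J. Palis and F. Takens, {\it Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, 1993.

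\bibitem[Shm]{Shm} P. Shmerkin, {\it Moreira's theorem on the arithmetic sum of dynamically defined Cantor sets}, arXiv:0807.3709.

\end{thebibliography}

\end{document}
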